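# On the extremes of diffusive games without the master equation: a priori estimates and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limit law of the largest states in a closed-loop Nash equilibrium of an $N$-player game with controlled drifts and, possibly, a common noise. We assume no monotonicity, no uniqueness of the mean field equilibrium, no master equation and no domain-of-attraction condition. Centered at a quantile of the best response to the realized population, the upper order statistics converge to the points of a Poisson process with intensity $e^{-z}dz$. This holds at every time for subquadratic Hamiltonians. For quadratic ones it holds at the terminal time and outside a set of times of vanishing measure. The proof combines an a priori estimate for the Nash system with a universality theorem: arbitrary adapted drifts of size $o(\sqrt{\log N}/(\log\log N)^2)$ lead to the same Poisson limit. This threshold is sharp. We also answer a question of Bayraktar and Kolliopoulos on the Gumbel domain of attraction.

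## 1. Introduction

This paper describes the leading players of a large stochastic differential game in Nash equilibrium, in a regime where the master equation need not have a classical solution. Let $W^0,W^1,\dots,W^N$ be independent Brownian motions with respect to a filtration $(\mathcal F_s)_{s\le T}$. The state of player $i$ follows
$$dX^i_s=\big(b(X^i_s)+a(X^i_s,\mu^N_s,v^i_s)\big)ds+dW^i_s+\sigma_0\,dW^0_s,\qquad \mu^N_s=\frac1N\sum_{j=1}^N\delta_{X^j_s}.\tag{1.1}$$
Here $v^i$ is her control, $\sigma_0\ge0$, and the idiosyncratic volatility has been scaled to one. She minimizes
$$\mathbb E\Big[\int_0^Tf(X^i_s,\mu^N_s,v^i_s)\,ds+g(X^i_T,\mu^N_T)\Big].$$
Let $H(x,m,p)=\min_v\{a(x,m,v)p+f(x,m,v)\}$, the minimum being attained, and write $\mu_{\mathbf x}$ for the empirical measure of $\mathbf x\in\mathbb R^N$. A closed-loop Nash equilibrium is obtained from a solution $U^1,\dots,U^N$ of the Nash system
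$$(\partial_s+\mathcal L)U^i+(H-pH_p)(x_i,\mu_{\mathbf x},U^i_{x_i})=0,\qquad U^i(T,\mathbf x)=g(x_i,\mu_{\mathbf x}),\tag{1.2}$$
where
$$\mathcal L=\frac12\sum_j\partial_{x_j}^2+\frac{\sigma_0^2}2\Big(\sum_j\partial_{x_j}\Big)^2+\sum_j\big(b(x_j)+H_p(x_j,\mu_{\mathbf x},U^j_{x_j})\big)\partial_{x_j}.$$
The Nash states $\mathbf X=(X^1,\dots,X^N)$ solve (1.1) with $a$ replaced by $H_p(X^i_s,\mu^N_s,P^i_s)$, where $P^i_s=U^i_{x_i}(s,\mathbf X_s)$. We rank them as $X^{(1)}_t\ge X^{(2)}_t\ge\cdots$.

When the master equation has a smooth solution, the limit $N\to\infty$ is well understood. One has a law of large numbers [3], a central limit theorem [9], large deviations [10] and sharp propagation of chaos [1]. Estimates on (1.2) that are uniform in $N$ are also available under semimonotonicity conditions [5, 6], and there are stability estimates for open-loop equilibria of submodular games [7]. For general closed-loop games, compactness arguments identify the limit points of $\mu^N$ as weak mean field equilibria [16, 17]. Those arguments do not see the top $k$ players, who carry mass $k/N$ and are separated by gaps of order $1/\sqrt{\log N}$.

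The extremes of the Nash states were first studied by Bayraktar and Kolliopoulos [2], building on results for uncontrolled particles [13, 14] (see also [15]). They compare the game with independent particles through Girsanov's theorem. This requires a master equation with bounded derivatives up to third order, and they work without common noise. They must also assume that the limiting law lies in a max-domain of attraction in the sense of [8]. They suggest in [2, Remark 2.10] that this may always hold, with a Gumbel limit.

Our main result, Theorem 2.7, removes these three requirements. In place of the master equation we use an *outsider*: an additional player who has the same costs and observes $\mathbf X$, but has no effect on it. Her value function $w(s,y,\mathbf x)$ solves
$$(\partial_s+\mathcal A)w+H(y,\mu_{\mathbf x},w_y)=0,\qquad w(T,y,\mathbf x)=g(y,\mu_{\mathbf x}),\tag{1.3}$$
where $\mathcal A=\mathcal L+\frac{1+\sigma_0^2}{2}\partial_y^2+\sigma_0^2\sum_j\partial_y\partial_{x_j}+b(y)\partial_y$. Her optimal state solves
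$$d\xi_s=\big(b(\xi_s)+H_p(\xi_s,\mu^N_s,w_y(s,\xi_s,\mathbf X_s))\big)ds+dW'_s+\sigma_0dW^0_s.\tag{1.4}$$
Here $\xi_0$ has the players' initial law, $W'$ is a Brownian motion, and $\xi_0$, $W'$, $\mathcal F_T$ are independent. Define the random level $q_N(t)$ by
$$\mathbb P(\xi_t>q_N(t)\mid\mathcal F_T)=1/N.$$
We prove, with an explicit deterministic $\theta_N$ of order $\sqrt{\log N}$, that
$$\big(\theta_N(X^{(j)}_t-q_N(t))\big)_{j\le k}\ \Longrightarrow\ (-\log\Gamma_j)_{j\le k},\tag{1.5}$$
where $\Gamma_1<\Gamma_2<\cdots$ are the arrival times of a unit-rate Poisson process. Thus the interaction affects the location of the leaders, while the limiting law of their gaps does not depend on $a$, $f$, $g$ or $\sigma_0$.

The first ingredient is an estimate for the Nash system without monotonicity (Theorem 2.4). The squared deviations of the players from the outsider's feedback, summed over all $N$ players, are of order at most $\sqrt{\log N}$. This is a quantitative form of Lacker's principle that few players can be influential at once [16]. Equation (1.3) is a Markovian version of the stochastic Hamilton–Jacobi equation of [20]. We compare it with (1.2) by backward SDE estimates of the kind used for the master equation in [3, 9].

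The second ingredient uses no game structure (Theorem 2.5). The Poisson limit holds for arbitrary adapted drifts below a sharp size, although the system may then be far from independent particles in total variation. It is known that independent increments turn a dense configuration into a Poisson process, and that mixtures of exponential intensities arise at a leading edge; see Liggett [19] and Ruzmaikina and Aizenman [21]. Our task is to show that adapted drifts cannot turn a single exponential into a mixture or change its rate. We do so by an induction over dyadic time scales.

## 2. Assumptions and main results

The first assumption is used throughout.

**Assumption 2.1.** The function $b$ is Lipschitz and $b(0)=0$. The $X^i_0$ are i.i.d. and $\mathcal F_0$-measurable, with law $\mu_0$. One of the following holds:

(a) $\int e^{\kappa x^2}\mu_0(dx)<\infty$ for every $\kappa>0$;

(b) $\mu_0$ is Gaussian and $b$ is linear.

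**Notation.** We write $\lambda=\sqrt{\log N}$ and take $N\ge16$. Constants $c,C>0$ do not depend on $N$ and may change between lines. The time $t=t_N\in(0,T]$ is deterministic and bounded away from $0$. We write $\bar\Phi$ for the standard Gaussian tail, $\mathcal W_1$ for the 1-Wasserstein distance, and $\varphi_h$ for the time-$h$ flow of $\dot x=b(x)$.

In case (a), set for $x>0$
$$I_t(x)=\max_{\alpha>0}\Big\{\int_0^x\big(\sqrt{b(y)^2+2\alpha}-b(y)\big)dy-\alpha t\Big\}.\tag{2.1}$$
In case (b), set $I_t(x)=x^2/(2v_t)$, where $v_t$ is the variance at time $t$ of the diffusion with drift $b$, unit volatility and initial law $\mu_0$. In both cases,
$$\theta=\theta_N:=I_t'(x_N),\qquad\text{where } I_t(x_N)=\log N.$$
For example, $\theta_N=\sqrt{2\log N/t}$ in case (a) with $b=0$. For processes $\beta^1,\dots,\beta^N$ we put
$$\|\beta\|_t=\max_{i\le N}\ \sup_{1/\log N\le h\le t}\ \frac1h\int_{t-h}^t|\beta^i_s|\,ds.$$

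The second assumption is needed only for Nash equilibria.

**Assumption 2.2.**

(i) The function $b$ is smooth, with bounded derivatives of every positive order.

(ii) The functions $g(x,m)$ and $H(x,m,p)$ are smooth in $(x,p)$. For each $R$, they and each of their $(x,p)$-derivatives are bounded and $\mathcal W_1$-Lipschitz in $m$, uniformly over $x\in\mathbb R$ and $|p|\le R$.

(iii) $|H_{pp}|\le C$ and $|H_x|\le C(1+|p|)$.

(iv) For each $N$, system (1.2) has a solution that is continuous on $[0,T]\times\mathbb R^N$, of class $C^{1,2}$ for $s<T$, and bounded with bounded gradient. These bounds may depend on $N$.

**Remark 2.3.** Condition (iv) concerns each fixed $N$ separately; see [4, Section 6.3.1] and [18] for existence results. There is no condition on the sign or size of the interaction, or on $T$, and no derivative in $m$ is required. Note that (ii) and (iii) give $|H_p|\le C(1+|p|)$.

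Our first result compares $P^i$ with $Q^i_s:=w_y(s,X^i_s,\mathbf X_s)$, where $w$ is the solution of (1.3) given by Lemma 2.9 below.

**Theorem 2.4.** *Under Assumptions 2.1 and 2.2, we have $|Q^i|\le C$ and, for all $r\in[0,T]$,*
$$\mathbb E\sum_{i=1}^N\int_r^T|P^i_s-Q^i_s|^2ds\le C(T-r)\sqrt{\log N}.\tag{2.2}$$
*Moreover,*
$$\mathbb E\max_{i\le N}\int_0^T|P^i_s|^2ds\le C\log\log N.\tag{2.3}$$

The second result concerns arbitrary strategies.

**Theorem 2.5.** *Let Assumption 2.1 hold, and let*
$$dX^i_s=\big(b(X^i_s)+\beta^i_s\big)ds+dW^i_s+\sigma_0dW^0_s,\tag{2.4}$$
*with progressively measurable $\beta^i$. Suppose that*
$$\frac{(\log\log N)^2}{\sqrt{\log N}}\,\|\beta\|_t\to0\quad\text{in probability}.\tag{2.5}$$
*Then there are $\delta_N\to0$ and $\mathcal F_{t-\delta_N}$-measurable variables $c_N$ such that, for every $k$,*
$$\big(\theta_N(X^{(j)}_t-\sigma_0W^0_t-c_N)\big)_{j\le k}\Longrightarrow(-\log\Gamma_j)_{j\le k}.\tag{2.6}$$
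*In particular, the gaps $j\theta_N(X^{(j)}_t-X^{(j+1)}_t)$, $j\le k$, converge jointly to independent standard exponential variables.*

Condition (2.5) is sharp, by Theorem 4.1. It holds whenever the controlled drift is bounded. In that case the theorem covers open-loop, path-dependent and approximate equilibria, games on arbitrary networks, and rank-based drifts.

**Corollary 2.6.** *Let Assumption 2.1 hold and let $B(s,x)-b(x)$ be bounded and Borel. If $dZ_s=B(s,Z_s)ds+dW^1_s$ and $Z_0\sim\mu_0$, then for every fixed $t>0$ the law of $Z_t$ is in the Gumbel domain of attraction, with scale $1/\theta_N$.*

After scaling the volatility to one, the McKean–Vlasov drift of [2] has this form under Assumption 2.2 of that paper. Indeed, in the notation there, it differs from $\hat b(x,\delta_0,0)-\hat b(0,\delta_0,0)$ by a bounded function. The Gumbel behavior suggested in [2] therefore holds for every initial law satisfying (a). That paper reports it for a Dirac initial law and a drift with a limit at $+\infty$. Proposition 4.2 shows that it can fail when $\mu_0$ is merely sub-Gaussian.

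We can now state the main result.

**Theorem 2.7.** *Let Assumptions 2.1 and 2.2 hold. There are Borel sets $\mathcal T_N\subset(0,T]$, containing $T$ and with complement of Lebesgue measure at most $C(\log N)^{-1/5}$, such that the Nash states satisfy (1.5) for every $k$ whenever $t_N\in\mathcal T_N$. Moreover:*

(i) *If $|H_p|\le C(1+|p|^\nu)$ for some $\nu<1$, one can take $\mathcal T_N=(0,T]$.*

(ii) *Suppose that $\sigma_0=0$ and that a mean field equilibrium $(m_s)$ satisfies $\sup_s\mathbb E\,\mathcal W_1^2(\mu^N_s,m_s)=o(1/\log N)$. Then one can take $\mathcal T_N=(0,T]$, and $q_N(t)$ can be replaced by the $(1-1/N)$-quantile of $m_t$.*

In (ii), being an equilibrium means the following. If $u$ solves (1.3) with $\mu_{\mathbf x}$ replaced by $m_s$ and with no dependence on $\mathbf x$, then $m_s$ is the time-$s$ law of the diffusion with initial law $\mu_0$ and drift $\bar B(s,y)=b(y)+H_p(y,m_s,u_y(s,y))$.

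**Example 2.8.** Take $b=0$, $a=v$, $f=v^2/2$, $g(x,m)=-\int K(x-y)\,m(dy)$ with $K$ smooth and compactly supported, and $\mu_0$ compactly supported. A positive bump $K$ rewards herding, and the game is not monotone. Whatever the size of $K$ and whatever the common noise, an equilibrium as in Assumption 2.2(iv) satisfies
$$\mathbb P\Big(\sqrt{2\log N/T}\,\big(X^{(1)}_T-X^{(2)}_T\big)>z\Big)\to e^{-z},\qquad z\ge0.$$

The proofs use four lemmas. The first is needed for Theorem 2.4.

**Lemma 2.9.** *Let Assumptions 2.1 and 2.2 hold.*

(i) *We have $|U^i|\le C$, and $\mathbb E[\int_\tau^T|P^i_s|^2ds\mid\mathcal F_\tau]\le C$ for every stopping time $\tau\le T$.*

(ii) *Equation (1.3) has a unique classical solution with $w$ and $w_y$ bounded. The functions $w^{(k)}=\partial_y^kw$ are continuous and bounded by $C$ for $k\le4$. For $k\le2$ they are of class $C^{1,2}$ for $s<T$.*

The second lemma describes the uncontrolled diffusion $d\zeta_s=b(\zeta_s)ds+dW^1_s$, started from $\zeta_0=0$ in case (a) and from $\zeta_0=X^1_0-\mathbb EX^1_0$ in case (b).

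**Lemma 2.10.** *Every sequence of values of $N$ has a subsequence along which the following holds. There are $\bar I\in C^1(0,\infty)$ and $\bar x>0$ such that $\bar I(\bar x)=1$, $\theta_N/\lambda\to\bar I'(\bar x)>0$, and*
$$-\lambda^{-2}\log\mathbb P(\zeta_t>\lambda x)\to\bar I(x)\quad\text{locally uniformly in }x>0.$$

For the last two lemmas, consider (2.4) with $\sigma_0=0$. Let $M=M_N\ge1$ and $\ell=\ell_N\to\infty$ be deterministic and satisfy
$$\mathbb P(\|\beta\|_t>M)\to0,\qquad \frac{M(\log\lambda)^2}{\lambda}\to0,\qquad\frac{\ell M}\lambda\to0,\qquad\ell\le\sqrt\lambda.\tag{2.7}$$
Put $\delta=\ell/\lambda^2$, $\epsilon_N=\exp(-\ell^{1/3})$ and $\pi(x,y)=\bar\Phi\big((x-\varphi_\delta(y))/\sqrt\delta\big)$. For $\mathbf y\in\mathbb R^N$ define
$$\Lambda(x;\mathbf y)=\sum_i\pi(x,y_i),\qquad\Lambda^\flat(x;\mathbf y)=\sum_i\min\{\pi(x,y_i),\epsilon_N\}.$$

**Lemma 2.11.** *Define $c_N$ by $\Lambda(c_N;\mathbf X_{t-\delta})=1$. Then (2.6) holds, and for every $z\in\mathbb R$,*
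$$\Lambda^\flat(c_N+z/\theta;\mathbf X_{t-\delta})\to e^{-z}\quad\text{in probability}.\tag{2.8}$$

**Lemma 2.12.** *Suppose in addition that, for each $N$, the processes $X^i$ are i.i.d. Let $q$ be the $(1-1/N)$-quantile of $X^1_t$. Then for every $z$,*
$$N\,\mathbb P(X^1_t>q+z/\theta)\to e^{-z},\qquad\mathbb E\,\Lambda^\flat(q+z/\theta;\mathbf X_{t-\delta})\to e^{-z}.$$

## 3. Proofs

We begin with the estimate for the Nash system.

**Proof of Lemma 2.9.** (i) Write $H(x,m,p)=H(x,m,0)+p\int_0^1H_p(x,m,rp)\,dr$. Then (1.2) is a linear equation for $U^i$ with source $H(x_i,\mu_{\mathbf x},0)$. For fixed $N$, its drift differs from $b$ by a bounded amount in each coordinate. The Feynman–Kac formula gives $|U^i|\le\|g\|_\infty+T\|H(\cdot,\cdot,0)\|_\infty$.

The drift of $U^i(s,\mathbf X_s)$ is bounded by $C(1+|P^i_s|^2)$, and its quadratic variation grows at rate at least $|P^i_s|^2$. For a large constant $\kappa$, the bounded process $\exp(\kappa U^i(s,\mathbf X_s))$ thus has drift at least $c|P^i_s|^2-C$. This proves (i).

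(ii) Let $S_{s,r}$ be the transition operator of $dy=b(y)dr+dW'+\sigma_0dW^0$, conditionally on $W^0$. The noise is additive and the derivatives of $b$ are bounded. Differentiation of the flow and the Bismut formula [12] give the standard bounds
$$\|S_{s,r}\phi\|_{C^k}\le C\|\phi\|_{C^k},\qquad\|S_{s,r}\phi\|_{C^{k+1}}\le C(r-s)^{-1/2}\|\phi\|_{C^k},\tag{3.1}$$
with deterministic constants. The mild form of (1.3) is
$$w(s,\cdot,\mathbf x)=\mathbb E_{s,\mathbf x}\Big[S_{s,T}\,g(\cdot,\mu^N_T)+\int_s^TS_{s,r}H\big(\cdot,\mu^N_r,w_y(r,\cdot,\mathbf X_r)\big)dr\Big].\tag{3.2}$$

First replace $H(x,m,p)$ by $H(x,m,\chi(p))$, where $\chi$ is smooth and bounded, equals $p$ on $[-R,R]$, and satisfies $|\chi(p)|\le|p|$. By (3.1), Picard iteration in (3.2) converges in the $C^1$ norm in $y$, uniformly in $(s,\mathbf x)$, and the fixed point is unique.

For $k\ge1$, the expression $\partial_y^k[H(y,m,\chi(w_y))]$ is affine in $w^{(k+1)}$, with coefficients controlled by the lower derivatives. Induction on $k$ and Grönwall's lemma with kernel $(r-s)^{-1/2}$ therefore bound the iterates in $C^5$. The bounds depend on $R$ but not on $N$, because $\mathbf X$ enters (3.2) only through an expectation. Hence the limit has bounded continuous $y$-derivatives up to order four.

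The coefficients of $\mathcal A$ are locally Hölder for $s<T$, and smooth in $y$. Interior $W^{2,p}$ and Schauder estimates [18], applied to $w$ and to its difference quotients in $y$, show that $w^{(k)}\in C^{1,2}$ for $k\le2$.

Finally, $w_y$ solves a linear equation whose terms of order zero are $b'w_y+H_x(y,\mu_{\mathbf x},\chi(w_y))$. These are bounded by $C(1+|w_y|)$, with $C$ independent of $R$. The Feynman–Kac formula and Grönwall's lemma bound $w_y$ independently of $R$ and $N$. Choosing $R$ above this bound removes the truncation. Any classical solution with $w,w_y$ bounded satisfies (3.2), which gives uniqueness. ∎

**Proof of Theorem 2.4.** The bound on $Q^i$ is part of Lemma 2.9. We use the following fact. If $A$ is continuous, adapted and increasing, and $\mathbb E[A_T-A_\tau\mid\mathcal F_\tau]\le C_1$ for all stopping times $\tau$, then
$$\mathbb P(A_T-A_\tau\ge2nC_1\mid\mathcal F_\tau)\le2^{-n}.\tag{3.3}$$
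To see this, apply Markov's inequality each time $A$ has grown by a further $2C_1$.

*Step 1: the total influence on one position of the outsider.* Let $\psi_s(y)$ solve $d\psi=b(\psi)ds+\sigma_0dW^0$ with $\psi_0=y$. The maps $\psi_s$ are increasing and bi-Lipschitz, with deterministic constants. For $k\le2$ put $\Theta_s=w^{(k)}(s,\psi_s(y),\mathbf X_s)$. The pair $(\psi,\mathbf X)$ has generator $\mathcal A-\frac12\partial_y^2$. By (1.3), the drift of $\Theta$ is therefore
$$-\tfrac12w^{(k+2)}-\partial_y^k\big[H(y,\mu_{\mathbf x},w_y)\big]-\big(\partial_y^k(bw_y)-bw^{(k+1)}\big),\tag{3.4}$$
which is bounded by $C$. For $j\ge1$, the coefficient of $dW^j$ in $d\Theta$ is $w^{(k)}_{x_j}$. Hence, for any stopping time $\tau$ and any $\mathcal F_\tau$-measurable $\Theta'$,
$$\mathbb E\Big[\int_\tau^T\sum_j|w^{(k)}_{x_j}(s,\psi_s(y),\mathbf X_s)|^2ds\,\Big|\,\mathcal F_\tau\Big]\le2\,\mathbb E\big[|\Theta_T-\Theta'|^2\mid\mathcal F_\tau\big]+C(T-\tau)^2.$$

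Take $\Theta'$ to be $\partial_x^kg$ evaluated at $\varphi_{T-\tau}(\psi_\tau(y))$ and at the empirical measure of the points $\varphi_{T-\tau}(X^i_\tau)$. By Grönwall's lemma,
$$|\Theta_T-\Theta'|\le C\sup_{[\tau,T]}|W^0-W^0_\tau|+\frac CN\sum_i\Big(\sup_{[\tau,T]}|W^i-W^i_\tau|+\int_\tau^T(1+|P^i_s|)ds\Big).$$
By Cauchy–Schwarz and Lemma 2.9(i), its conditional second moment is at most $C(T-\tau)$.

For $n\in\mathbb Z$ set
$$J_n(s)=\sum_j\ \sup_{y\in\psi_s([n,n+1])}\big(w_{x_j}^2+w_{yx_j}^2\big)(s,y,\mathbf X_s).$$
Apply the inequality $\sup_{[n,n+1]}\phi^2\le C\int_n^{n+1}(\phi^2+\phi'^2)$ to $w_{x_j}$ and $w_{yx_j}$ composed with $\psi_s$. The preceding bounds then give
$$\mathbb E\Big[\int_\tau^TJ_n(s)\,ds\,\Big|\,\mathcal F_\tau\Big]\le C(T-\tau).\tag{3.5}$$

*Step 2: summing over the occupied intervals.* Let $R_s=\max_i\sup_{r\le s}|\psi_r^{-1}(X^i_r)|$. The common noise cancels in $X^i-\psi(0)$, so
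$$R_T\le C\max_i\Big(1+|X^i_0|+\sup_{[0,T]}|W^i|+\Big(\int_0^T|P^i_s|^2ds\Big)^{1/2}\Big).$$
By Assumption 2.1 and (3.3), $\mathbb P(R_T>x)\le CNe^{-cx^2}$. In particular $\mathbb ER_T\le C\lambda$.

Put $G_i(s)^2=(w_{x_i}^2+w_{yx_i}^2)(s,X^i_s,\mathbf X_s)$ with $G_i\ge0$, and $\tau_n=\inf\{s\ge r:R_s\ge|n|-1\}\wedge T$. A player can lie in $\psi_s([n,n+1])$ at a time $s\ge r$ only if $s\ge\tau_n$. So $\sum_iG_i(s)^2\le\sum_n\mathbf 1_{\{s\ge\tau_n\}}J_n(s)$, and (3.5) yields
$$\mathbb E\sum_i\int_r^TG_i^2\,ds\le C(T-r)\sum_n\mathbb P(R_T\ge|n|-1)\le C(T-r)\lambda.\tag{3.6}$$

*Step 3: comparing a player with the outsider.* Let $D_s=U^i(s,\mathbf X_s)-w(s,X^i_s,\mathbf X_s)$. Then $|D|\le C$ and $D_T=0$. We suppress the arguments $(X^i_s,\mu^N_s)$ of $H$. Itô's formula, (1.2) and (1.3) give
$$dD=\big[H(Q^i)-H(P^i)-H_p(P^i)(Q^i-P^i)-w_{yx_i}\big]ds+\sum_{j\ge0}Z^jdW^j,$$
where $Z^i=P^i-Q^i-w_{x_i}$. The term $w_{yx_i}$ appears because $X^i$, unlike the outsider, is driven by $W^i$.

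Since $H_{pp}$ is bounded, the drift of $D$ is at most $C_0(Z^i)^2+C_0G_i^2+G_i$ in absolute value. Let $\Psi(x)=\kappa^{-2}(\cosh\kappa x-1)$ with $\kappa=4C_0$. Then $\Psi''\ge1$ and $C_0|\Psi'|\le\Psi''/4$, and $\Psi'^2\le C\Psi$ on the range of $D$. The drift of $\Psi(D)$ is thus at least $\frac14(Z^i)^2-CG_i^2-C\Psi(D)$. After localization,
$$\mathbb E\Psi(D_r)+\frac14\mathbb E\int_r^T(Z^i)^2ds\le C\,\mathbb E\int_r^TG_i^2\,ds+C\int_r^T\mathbb E\Psi(D_s)\,ds.$$
Grönwall's lemma now gives
$$\mathbb E\int_r^T|P^i-Q^i|^2ds\le C\,\mathbb E\int_r^TG_i^2\,ds.\tag{3.7}$$
Together with (3.6), this proves (2.2).

*Step 4: the maximum over the players.* By Lemma 2.9, (3.3) applies to $A^i_s=\int_0^s|P^i-Q^i|^2dr$. Use it at the first time $A^i$ reaches $1$:
$$\mathbb P\big(\max_iA^i_T\ge1+2nC_1\big)\le2^{-n}\sum_i\mathbb P(A^i_T\ge1)\le C\lambda2^{-n}.$$
Summing over $n$, with each probability also bounded by one, proves (2.3). ∎

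We turn to the universality theorem.

**Proof of Lemma 2.10.** In case (b), $\zeta_t$ is Gaussian and the claim is immediate.

In case (a), we first show that $I_t(x)$ is the minimum of $\frac12\int_0^t(\dot y-b(y))^2ds$ over paths from $0$ to $x>0$. For $\alpha>0$, the function $p_\alpha=\sqrt{b^2+2\alpha}-b$ satisfies $\frac12p_\alpha^2+bp_\alpha=\alpha$. Hence
$$\tfrac12(\dot y-b(y))^2\ge p_\alpha(y)\dot y-\alpha,$$
with equality when $\dot y=\sqrt{b(y)^2+2\alpha}$. Since $|b(y)|\le C|y|$, there is exactly one $\alpha>0$ with $\int_0^x(b^2+2\alpha)^{-1/2}dy=t$. This $\alpha$ is the maximizer in (2.1), and integrating the inequality proves the claim.

This $\alpha$ is continuous in $(x,t,b)$, with $b$ carrying the topology of locally uniform convergence. Therefore $I_t'(x)=p_\alpha(x)>0$ is continuous in the same variables. Straight paths and Grönwall's lemma give $cx^2\le I_t(x)\le Cx^2$.

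The functions $b_\lambda(y)=b(\lambda y)/\lambda$ are uniformly Lipschitz and vanish at $0$. Along a subsequence, $b_\lambda\to\bar b$ locally uniformly and $t_N\to\bar t>0$. Let $\bar I$ be the function (2.1) for $(\bar b,\bar t)$. The function (2.1) for $(b_\lambda,t)$ is $\lambda^{-2}I_t(\lambda\,\cdot)$, so it converges to $\bar I$ locally in $C^1$. This gives the assertion about $\theta_N$.

The process $\zeta/\lambda$ has drift $b_\lambda$ and noise $W^1/\lambda$. The maps from the noise path to the value at time $t_N$ are uniformly Lipschitz and converge pointwise, hence uniformly on compact sets. Schilder's theorem, exponential tightness and the contraction principle [11] give the large deviation principle for $\zeta_t/\lambda$, with rate $\bar I$ on $(0,\infty)$. Since $\bar I$ is continuous and increasing, the stated convergence follows. ∎

**Proof of Lemma 2.11.** It suffices to work along a subsequence as in Lemma 2.10. In particular, $c\lambda\le\theta\le C\lambda$.

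*Step 1: the scales.* Fix a small $d>0$. Constants below do not depend on $d$, and $N$ is large depending on $d$. Let $K$ be the largest integer with $2^K\delta\le d$, so that $K\le C\log\lambda$. For $0\le k\le K$ put
$$\delta_k=2^{K-k}\delta,\qquad s_k=t-\delta_k,\qquad\ell_k=\lambda^2\delta_k,$$
$$\gamma_k=\delta_k^{1/4}+(M/\lambda)^{1/2}+\ell_k^{-1/4},\qquad r_k=\lambda\delta_k\gamma_k.$$
By (2.7), $(K+1)(M/\lambda)^{1/2}\to0$. Therefore
$$\sum_{k\le K}\gamma_k\le Cd^{1/4},\qquad\tfrac14r_k\le r_{k+1}\le2^{-3/4}r_k.\tag{3.8}$$
This is the only place where the factor $(\log\log N)^2$ in (2.5) is needed.

Let $Y^i_s=\varphi_{t-s}(X^i_s)$. The difference quotients of $\varphi_h$ are $1+O(h)$. Together with Grönwall's lemma, this gives, for $s\le s'\le t$,
$$|Y^i_{s'}-Y^i_s-(W^i_{s'}-W^i_s)|\le C\Big((t-s)\sup_{[s,t]}|W^i-W^i_s|+\int_s^t|\beta^i_r|dr\Big).\tag{3.9}$$
Let $\Omega_N$ be the event that $\|\beta\|_t\le M$ and that $\sup_{[s_k,t]}|W^i-W^i_{s_k}|\le3\lambda\sqrt{\delta_k}$ for all $i$ and $k$. Each of these Brownian bounds fails with probability at most $4N^{-9/2}$, so $\mathbb P(\Omega_N)\to1$. On $\Omega_N$, the left side of (3.9) with $s=s_k$ is at most
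$$\rho_k:=C\delta_k(\lambda\sqrt{\delta_k}+M)\le C\gamma_kr_k.$$

*Step 2: convexity.* Define
$$\Lambda_k(x)=\sum_i\bar\Phi\Big(\frac{x-Y^i_{s_k}}{\sqrt{\delta_k}}\Big).$$
Let $x_k$ solve $\Lambda_k(x_k)=\ell_k$, and put
$$F_k(z)=\log\Lambda_k(x_k+z)-\log\ell_k+\theta z.$$
The function $e^{x^2/(2\delta_k)}\Lambda_k(x)$ is a positive mixture of exponentials, so it is log-convex. Thus $F_k(z)+z^2/(2\delta_k)$ is convex and vanishes at $0$. Since $r_k/\delta_k=\lambda\gamma_k$, for any $\eta\ge0$ we have
$$F_k(\pm r_k)\le\eta r_k\quad\Longrightarrow\quad F_k(z)\le(\eta+\lambda\gamma_k)|z|\ \text{ for }|z|\le r_k.\tag{3.10}$$
At each scale it is therefore enough to prove upper bounds at two points.

*Step 3: the first scale.* We have $r_0\asymp\lambda d^{5/4}$ and $\rho_0\asymp\lambda d^{3/2}$. By Lemma 2.10 and the differentiability of $\bar I$ at $\bar x$, there is $\omega=\omega(d)\ge d^{1/4}$, with $\omega\to0$ as $d\to0$, such that
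$$\big|\log\big(N\mathbb P(\zeta_t>\lambda\bar x+z)\big)+\theta z\big|\le\omega\lambda r_0,\qquad|z|\le3r_0.$$
Let $\zeta^i$ be the copy of $\zeta$ built from $(X^i_0,W^i)$, and set
$$\tilde\Lambda(x)=\sum_i\bar\Phi\Big(\frac{x-\varphi_{\delta_0}(\zeta^i_{s_0})}{\sqrt{\delta_0}}\Big).$$
Its mean is $N\mathbb P(\varphi_{\delta_0}(\zeta_{s_0})+W^1_t-W^1_{s_0}>x)$. By (3.9) applied to $\zeta$, the variable in this probability is within $\rho_0$ of $\zeta_t$, except with probability $4N^{-9/2}$. For small $d$ it follows that
$$\big|\log\mathbb E\tilde\Lambda(\lambda\bar x+z)+\theta z\big|\le C\omega\lambda r_0,\qquad|z|\le2r_0.\tag{3.11}$$

Assumption 2.1 gives $\max_i|X^i_0-\zeta^i_0|/\lambda\to0$ in probability. By Grönwall's lemma and (2.7), the same holds at time $s_0$. So, with probability tending to one,
$$\tilde\Lambda(x+\rho_0)\le\Lambda_0(x)\le\tilde\Lambda(x-\rho_0)\quad\text{for all }x.$$

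Take $z_*=C_1\omega r_0$, with the constant $C_1$ so large that (3.11) gives $\mathbb E\tilde\Lambda(\lambda\bar x-z_*+\rho_0)\ge e^{\omega\lambda r_0}$. The variance of $\tilde\Lambda(x)$ is at most its mean. Chebyshev's inequality therefore gives $x_0\ge\lambda\bar x-z_*$ with probability tending to one. Markov's inequality and (3.11) then give, with probability tending to one,
$$\Lambda_0(x_0\pm r_0)\le\tilde\Lambda(\lambda\bar x-z_*-\rho_0\pm r_0)\le\ell_0\exp(\mp\theta r_0+C\omega\lambda r_0).$$
By (3.10), the bound
$$F_k(z)\le\eta_k|z|\quad\text{for }|z|\le r_k\tag{3.12}$$
holds at $k=0$ with $\eta_0=C\omega\lambda$.

*Step 4: passing to the next scale.* For $k<K$ let
$$\tilde\Lambda_k(x)=\sum_i\bar\Phi\Big(\frac{x-Y^i_{s_k}-(W^i_{s_{k+1}}-W^i_{s_k})}{\sqrt{\delta_{k+1}}}\Big).$$
Given $\mathcal F_{s_k}$, this is a sum of independent variables in $[0,1]$ with total mean $\Lambda_k(x)$. Put $y_\pm=x_k-2\rho_k\pm r_{k+1}$. By the inequalities of Chebyshev and Markov, outside an event of probability $6/\ell_k$,
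$$\tilde\Lambda_k(x_k)\ge\ell_k/2=\ell_{k+1},\qquad\tilde\Lambda_k(y_\pm)\le\ell_k\Lambda_k(y_\pm).\tag{3.13}$$
Since $\sum_k6/\ell_k\le12/\ell\to0$, we may assume that (3.13) holds for all $k$ and that $\Omega_N$ occurs. On $\Omega_N$ we have
$$\tilde\Lambda_k(x+\rho_k)\le\Lambda_{k+1}(x)\le\tilde\Lambda_k(x-\rho_k).$$
The first bound in (3.13) gives $x_{k+1}\ge x_k-\rho_k$. By monotonicity and the second bound,
$$\Lambda_{k+1}(x_{k+1}\pm r_{k+1})\le\tilde\Lambda_k(y_\pm)\le\ell_k\Lambda_k(y_\pm).$$

Suppose that (3.12) holds at $k$, with $\eta_k\le\lambda$. For small $d$, (3.8) gives $|y_\pm-x_k|\le r_k$. Hence
$$F_{k+1}(\pm r_{k+1})\le\eta_kr_{k+1}+\log(2\ell_k)+2(\theta+\eta_k)\rho_k\le(\eta_k+C\lambda\gamma_k)r_{k+1}.$$
Here we used $\log(2\ell_k)\le C\ell_k^{1/2}\le C\lambda\gamma_kr_k$. By (3.10), the bound (3.12) holds at $k+1$ with $\eta_{k+1}=\eta_k+C\lambda\gamma_k$. By (3.8), every $\eta_k$ is at most $C\omega\lambda$. This is below $\lambda$ for small $d$, so the induction closes.

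*Step 5: the last scale.* The convex function $F_K(z)+z^2/(2\delta)$ vanishes at $0$ and is at most $C\omega\lambda|z|$ on $[-r_K,r_K]$. Its derivative is therefore bounded in absolute value by $C\omega\lambda$ on $[-r_K/2,r_K/2]$. Also $r_K/\delta\le C\omega\lambda$ and $r_K\ge\ell^{3/4}/\lambda$. Neither $\Lambda_K=\Lambda(\cdot;\mathbf X_{t-\delta})$ nor $x_K$ depends on $d$. Letting $d\to0$, we obtain
$$\sup_{|z|\le\ell^{3/4}/(2\lambda)}\big|\theta^{-1}(\log\Lambda_K)'(x_K+z)+1\big|\to0\quad\text{in probability}.$$

It follows that $c_N-x_K\sim(\log\ell)/\theta$, which lies well inside this window, and that $\Lambda_K(c_N+z/\theta)\to e^{-z}$ in probability. Since $\sqrt\delta=\sqrt\ell/\lambda$, we also have $\Lambda_K(c_N+\sqrt\delta)\le e^{-\theta\sqrt\delta/2}$ with probability tending to one. The inequality $\bar\Phi(u-2)\le C\bar\Phi(u)^{1/2}$ then gives
$$\max_i\pi(c_N-\sqrt\delta,X^i_{t-\delta})\le Ce^{-c\sqrt\ell}\le\epsilon_N.$$
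As $\theta\sqrt\delta\to\infty$, this proves (2.8).

Given $\mathcal F_{t-\delta}$, the points $\theta(Y^i_{t-\delta}+W^i_t-W^i_{t-\delta}-c_N)$ are independent. For each $z$, their probabilities of exceeding $z$ tend to zero uniformly, and the sum of these probabilities tends to $e^{-z}$. By the Poisson limit theorem, the top $k$ points converge in law to $(-\log\Gamma_j)_{j\le k}$. On $\Omega_N$, each point differs from $\theta(X^i_t-c_N)$ by at most
$$\theta\rho_K\le C(\ell^{3/2}+\ell M)/\lambda\to0.$$
This proves (2.6). ∎

**Proof of Theorem 2.5.** The processes $X^i-\sigma_0W^0$ solve (2.4) without common noise, with $\beta^i$ changed by at most $C\sup|W^0|$. By (2.5), conditions (2.7) hold with $\ell=\log\lambda$ and a suitable $M$. Lemma 2.11 gives (2.6). The statement about gaps follows because the variables $j\log(\Gamma_{j+1}/\Gamma_j)$ are independent standard exponentials. ∎

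**Proof of Lemma 2.12 and Corollary 2.6.** Write $\Lambda^\flat(x)=\Lambda^\flat(x;\mathbf X_{t-\delta})$. By independence,
$$\operatorname{Var}\Lambda^\flat(x)\le\epsilon_N\,\mathbb E\Lambda^\flat(x).$$
Choose a deterministic $\bar c$ with $\mathbb E\Lambda^\flat(\bar c)=1$. Then $\Lambda^\flat(\bar c)\to1$ in probability. By (2.8) and monotonicity, $\theta(c_N-\bar c)\to0$ in probability. Hence $\Lambda^\flat(\bar c+z/\theta)\to e^{-z}$ in probability, and by the variance bound its mean has the same limit.

Next, (2.6) with $k=1$ gives $\mathbb P(X^1_t\le\bar c+z/\theta)^N\to\exp(-e^{-z})$. Thus $N\mathbb P(X^1_t>\bar c+z/\theta)\to e^{-z}$, which forces $\theta(q-\bar c)\to0$. This proves the lemma. The corollary is the case of i.i.d. copies of $Z$. ∎

**Proof of Theorem 2.7.** The Nash states solve (2.4) with $\beta^i=H_p(X^i,\mu^N,P^i)$.

*Step 1: the size of the drifts.* We show that, for the stated times, there is $c_0\in(0,1/4)$ such that
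$$\mathbb P\big(\|\beta\|_t>\tfrac12\lambda^{1-2c_0}\big)\to0.\tag{3.14}$$

In case (i), Hölder's inequality gives
$$\|\beta\|_t\le C+C\Big(\lambda^2\max_i\int_0^T|P^i|^2ds\Big)^{\nu/2}.$$
So (3.14) follows from (2.3), for all times.

In general, $|\beta^i|\le C+C|P^i-Q^i|$. Define
$$\mathcal E(t)=\sum_h\frac1h\int_{(t-h)^+}^t\mathbb E\sum_i|P^i_s-Q^i_s|^2\,ds,$$
where $h$ runs over the numbers $2^n/\log N\le2T$ with $n\ge0$. There are at most $C\log\lambda$ such numbers, and $\mathbb E\|P-Q\|_t^2\le2\mathcal E(t)$. By (2.2), both $\mathcal E(T)$ and $\int_0^T\mathcal E(t)dt$ are at most $C\lambda\log\lambda$. Set
$$\mathcal T_N=\{t\in(0,T]:\mathcal E(t)\le\lambda^{3/2}\}\cup\{T\}.$$
Its complement has measure at most $C\lambda^{-1/2}\log\lambda\le C(\log N)^{-1/5}$. For $t_N\in\mathcal T_N$, (3.14) holds with $c_0=1/10$.

In case (ii), put $\Delta_N^2=\sup_s\mathbb E\mathcal W_1^2(\mu^N_s,m_s)$. The function $u$ satisfies (3.2) with $m$ in place of $\mu^N$, and obeys the same bounds as $w$. Subtract the two identities and use (3.1) and Grönwall's lemma with kernel $(r-s)^{-1/2}$. This gives
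$$\sup_s\mathbb E\|w(s,\cdot,\mathbf X_s)-u(s,\cdot)\|_{C^4}^2\le C\Delta_N^2.\tag{3.15}$$
Repeat Step 1 of the proof of Theorem 2.4 with $w-u$ in place of $w$. The martingale part is unchanged. The endpoint values and the drift, a difference of two expressions of the form (3.4), are now $O(\Delta_N)$ in $L^2$. Thus $\mathbb E\int_0^TJ_n\,ds\le C\Delta_N^2$ for each $n$. Arguing as for (3.6) and using (3.7),
$$\mathbb E\sum_i\int_0^T|P^i-Q^i|^2ds\le C\sum_n\min\{\Delta_N^2,\mathbb P(R_T\ge|n|-1)\}\le C\lambda\Delta_N^2+\frac CN.$$
This is $o(1/\lambda)$. Hence $\mathbb E\|P-Q\|_t^2=o(\lambda)$, and (3.14) holds for all times.

In each case we apply Lemma 2.11 to $\tilde X^i=X^i-\sigma_0W^0$, with $M=\lambda^{1-2c_0}$ and $\ell=\lambda^{c_0}$. With this choice, $\epsilon_N$ decays faster than every power of $\lambda$. It remains to identify $c_N$.

*Step 2: a law of large numbers that is uniform in the drift.* Consider the random field
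$$B^*(s,y)=b(\tilde y)+H_p\big(\tilde y,\mu^N_s,w_y(s,\tilde y,\mathbf X_s)\big),\qquad\tilde y=y+\sigma_0W^0_s.$$
It is Lipschitz in $y$, with a constant $L$ independent of $N$. With probability tending to one, it belongs to the class $\mathcal B$ of Borel fields $B$ that are $L$-Lipschitz in $y$ and satisfy $|B-b|\le\log\lambda$.

For $B\in\mathcal B$, let $\xi^{i,B}$ be the pathwise solution of
$$\xi^{i,B}_s=X^i_0+\int_0^sB(r,\xi^{i,B}_r)\,dr+W^i_s.$$
For deterministic $B$, let $q(B)$ be the $(1-1/N)$-quantile of $\xi^{1,B}_t$. By (1.4), $q_N(t)=\sigma_0W^0_t+q(B^*)$. Lemma 2.12 applies to every sequence of fields in $\mathcal B$, so its two limits hold uniformly over $\mathcal B$.

The field $B^*$ depends on all the noises, so we discretize $\mathcal B$. Let $h=\lambda^{-12}$, and divide $[0,T]$ into intervals of length $h$, with a possibly shorter last one. For each $B$, record the integrals of $(B-b)(\cdot,y)$ over these intervals, at the points $y\in h\mathbb Z$ with $|y|\le\lambda^2+1$, rounded to multiples of $h^2$. A record has at most $C\lambda^{26}$ entries, so there are at most $\exp(\lambda^{27})$ records for large $N$. Choose one representative field for each.

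Call an index $i$ *regular* if $|X^i_0|+\sup|W^i|\le\lambda^{3/2}$ and $W^i$ oscillates by at most $\lambda^{-4}$ on each mesh interval. For large $N$ this fails with probability at most $N^{-2}$. If $i$ is regular, then $\xi^{i,B}$ stays in $[-\lambda^2,\lambda^2]$ and oscillates by at most $C\lambda^{-4}$ on each mesh interval.

Let $B'$ be the representative of $B$. Freezing the path at a grid point on each mesh interval gives $|\int_0^s(B-B')(r,\xi^{i,B}_r)dr|\le C\lambda^{-4}$ for regular $i$. By Grönwall's lemma,
$$\sup_s|\xi^{i,B}_s-\xi^{i,B'}_s|\le C\lambda^{-4}\quad\text{for regular }i.\tag{3.16}$$
Together with the first limit in Lemma 2.12, this shows that $\theta(q(B)-q(B'))\to0$ uniformly over $\mathcal B$.

Fix $z\in\mathbb R$ and $\eta\in(0,1)$. For a representative $B'$, the quantity $\Lambda^\flat(q(B')+z/\theta;\boldsymbol\xi^{B'}_{t-\delta})$ is a sum of independent variables in $[0,\epsilon_N]$, with mean $e^{-z}+o(1)$. By Bernstein's inequality, it deviates from its mean by more than $\eta$ with probability at most $2\exp(-c\eta^2/\epsilon_N)$. Since $1/\epsilon_N\gg\lambda^{27}$, we may take a union bound over the representatives. All indices are regular with probability at least $1-1/N$. By (3.16) and monotonicity in $z$, we conclude that
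$$\Lambda^\flat\big(q(B^*)+z/\theta;\boldsymbol\xi^{B^*}_{t-\delta}\big)\to e^{-z}\quad\text{in probability}.\tag{3.17}$$

*Step 3: the centering.* The drift of $\tilde X^i$ differs from $B^*(s,\tilde X^i_s)$ by at most $C|P^i_s-Q^i_s|$. Hence
$$\sup_s|\tilde X^i_s-\xi^{i,B^*}_s|^2\le C\int_0^T|P^i-Q^i|^2ds.$$
By (2.2) and Markov's inequality, with probability tending to one, this distance is at most $\lambda^{-2}$ for all but $\lambda^6$ indices. The exceptional indices contribute at most $\lambda^6\epsilon_N\to0$ to $\Lambda^\flat$. So (3.17) remains true with $\tilde{\mathbf X}_{t-\delta}$ in place of $\boldsymbol\xi^{B^*}_{t-\delta}$. Comparison with (2.8) gives $\theta(c_N-q(B^*))\to0$ in probability, and (1.5) follows.

Finally, in case (ii), couple the diffusions with drifts $B^*$ and $\bar B$ through the same initial value and noise. This gives
$$|q(B^*)-q(\bar B)|\le C\int_0^T\sup_y|B^*-\bar B|\,ds.$$
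By (3.15), the right side has mean at most $C\Delta_N=o(1/\theta)$. Since $q(\bar B)$ is the quantile of $m_t$, the proof is complete. ∎

## 4. Discussion of the sharpness of the assumptions

Condition (2.5) cannot be weakened from convergence to zero to boundedness, even with a small constant and independent players.

**Theorem 4.1.** *Let $b=0$, $\sigma_0=0$, $X^i_0=0$, $t=1$ and $\alpha\in(0,1)$. Along a sequence $N\to\infty$, there are i.i.d. solutions of (2.4) with*
$$|\beta^i|\le11\alpha^2\frac{\sqrt{\log N}}{(\log\log N)^2}\qquad\text{and}\qquad\limsup\ \mathbb P\big(\theta_N(X^{(1)}_1-X^{(2)}_1)>1\big)\le e^{-1-\alpha}.$$
*The conclusion of Theorem 2.5 would give the limit $e^{-1}$.*

**Proof.** Let $K\to\infty$, $u=2^K$ and $\varepsilon=\alpha/K$. Put $s_j=1-2^{-j}$ for $0\le j\le K$, and $s_{K+1}=1$. For $1\le j\le K+1$ define
$$h_j=s_j-s_{j-1},\qquad p_j=u(1+\varepsilon j),\qquad y_j=\sum_{l\le j}p_lh_l.$$
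Let $x=y_{K+1}$ and $A=\frac12\sum_jp_j^2h_j\sim u^2/2$.

Each player uses drift $0$ until the first $k\le K$ with $X_{s_k}>y_k$. From then on she uses drift $-M$, where $M=4\varepsilon^2u$. We say that she *fails at $k$*. Write $W$ for her Brownian motion, and let $S(x')$ be the probability that she never fails and that $X_1>x'$.

*Players who never fail.* By the Cameron–Martin formula,
$$S(x)=e^{-A}\,\mathbb E\Big[e^{-\sum_jp_j(W_{s_j}-W_{s_{j-1}})};\ W_{s_k}\le0\ (k\le K),\ W_1>0\Big].$$
The slopes $p_j$ increase, so summation by parts shows that the exponent is nonpositive on this event. For a lower bound, restrict to $W_{s_k}\in[-1/u,0]$ for $k\le K$ and $W_1\in(0,1/u]$. The exponent is then at least $-CK$, and the event has probability at least $(c/u)^{K+1}$. Hence
$$e^{-A-CK^2}\le S(x)\le e^{-A}.$$
Set $N=\lfloor1/S(x)\rfloor$. Then $\theta_N=\sqrt{2\log N}\sim u$ and $\log\log N\sim2K\log2$. This gives the stated bound on $M$ for large $K$.

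*Players who fail.* Failure at $k$ together with $X_1>x'$ requires $W_{s_j}\le y_j$ for $j<k$, and $W_1>x'+M2^{-k}$. Apply the exponential Chebyshev inequality to
$$\sum_jp_{j\wedge k}(W_{s_j}-W_{s_{j-1}})=p_kW_1-\sum_{j<k}(p_{j+1}-p_j)W_{s_j}.$$
The probability of this event is at most
$$\exp\Big(-A+\frac12\sum_{j>k}(p_j-p_k)^2h_j-p_kM2^{-k}-p_k(x'-x)\Big).$$
The sum over $j>k$ is at most $6\varepsilon^2u^22^{-k}$, while $p_kM\ge4\varepsilon^2u^2$. For bounded $u|x'-x|$, the probability is thus at most $Ce^{-A-\varepsilon^2u}$. Since $\varepsilon^2u\gg K^2$, the tail $\bar F(x')=\mathbb P(X_1>x')$ satisfies
$$N\bar F(x+z/u)=NS(x+z/u)+o(1),\quad\text{locally uniformly in }z.\tag{4.1}$$

*The gap.* A player who never fails is at most at $y_K$ at time $s_K$, and her last increment has variance $1/u$. The Gaussian hazard rate satisfies $-\bar\Phi'(v)/\bar\Phi(v)\ge v$. Therefore, locally uniformly in $z$,
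$$-(\log S)'(x+z/u)\ge p_{K+1}+z\ge(1+\alpha-o(1))u.$$
Together with (4.1) and $NS(x)\to1$, this shows that $u(X^{(2)}_1-x)$ is tight. Also $N\bar F(X^{(2)}_1)\Rightarrow\Gamma_2>0$. Hence
$$\mathbb P\big(\theta_N(X^{(1)}_1-X^{(2)}_1)>1\big)=\mathbb E\,\frac{\bar F(X^{(2)}_1+1/\theta_N)}{\bar F(X^{(2)}_1)}\le e^{-1-\alpha}+o(1).\qquad∎$$

Some restriction on the initial law, beyond the sub-Gaussian condition of [2], is also necessary.

**Proposition 4.2.** *There is a law $\mu_0$ with $\int e^{\kappa x^2}\mu_0(dx)<\infty$ for some $\kappa>0$ such that, for every $t\in(0,T]$, the law of $X^1_0+W^1_t$ belongs to no max-domain of attraction.*

**Proof.** Let $\mu_0=\sum_np_n\delta_{n!}$, with $p_n$ proportional to $\exp(-(n!)^2/(4T))$, and take $N=\lfloor1/p_n\rfloor$. The number of particles starting at $n!$ converges to a Poisson variable of mean one. With probability tending to one, none starts higher. The other particles end below
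$$(n-1)!+(1+o(1))\sqrt{2T\log N}\le\tfrac34\,n!$$
with probability tending to one.

So the maximum is $n!+O(1)$ with probability tending to $1-e^{-1}$, and otherwise it is at most $\frac34n!$. A normalization with scale $o(n!)$ is not tight. A scale of order $n!$ or larger produces an atom in any limit. Extreme value distributions have no atoms, which proves the claim. ∎

This law, with zero drift and zero costs, satisfies Assumptions 2.1, 2.2 and 2.4 of [2].

We have not been able to remove the exceptional times from Theorem 2.7 for exactly quadratic Hamiltonians. Estimate (2.2) does not exclude that one of the leaders spends energy of order one, over a period of length $1/\log N$, just before a given time $t<T$. Intermediate order statistics and interaction through the volatility are also not treated here.
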